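\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defn}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\CP}{{\mathbf{CP}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\begin{document}
\title{Petrovsky cycles and the Harmonic Hull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the Riemann domain over $\C^n$ to which the solutions of an elliptic
equation continue from an arbitrary connected open subset of $\R^n$. The lower
order coefficients are entire and the principal part is constant, with a normal
crossing assumption if $n\geq4$. In particular, we decide exactly when the
harmonic hull exists in odd dimensions, and we determine the operators with
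non-singular characteristic variety for which a hull always exists.
\end{abstract}
\maketitle

\section*{Introduction}
Throughout this article $n\geq2$. We regard $\R^n$ as a subset of $\C^n$ and
put $\langle z,w\rangle=\sum z_kw_k$. We consider an operator
\[L=P(\partial)+\sum_{|\beta|<m}a_\beta(z)\partial^\beta,\]
where the $a_\beta$ are entire functions and $P$ is a homogeneous complex
polynomial of degree $m\geq1$ without zeros in $\R^n\setminus\{0\}$. Let
$U\subseteq\R^n$ be open and connected. The solutions of $Lu=0$ on $U$ are
real-analytic. Among the connected open subsets of $\C^n$ that contain $U$ and
to which all these solutions extend holomorphically, there may be one that
contains all the others. If so, we call it the {\it hull\/} of~$U$. When $L$ is
the Laplacian $\Delta$, it is the {\it harmonic hull}.

Let $V(x)=\{z:\langle z-x,z-x\rangle=0\}$ and let $\tilde U$ be the component
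containing $U$ of $\C^n\setminus\bigcup_{x\in\R^n\setminus U}V(x)$. Eastwood
and Xu~\cite{EX} prove with the Penrose transform that $\tilde U$ is the
harmonic hull of every $U$ when $n\geq4$ is even. They also show that
$\R^n\setminus\{0\}$ has no harmonic hull when $n$ is odd. Our aim is a theorem
that covers both parities and is not tied to the Laplacian. To state it we need
a substitute for the cones~$V(x)$.

Let $A\subset\CP^{n-1}$ be the zero set of $P$, taken without multiplicities,
and put
\[M=\CP^{n-1}\setminus A,\qquad M_w=\{[\xi]\in M:\langle w,\xi\rangle\neq0\}
\quad\mbox{for }w\in\C^n\setminus\{0\}.\]
A chain in $M_w$ also lies in $M_{w'}$ for $w'$ near~$w$. Hence the groups
$H_{n-1}(M_w,\C)$ are the stalks of a sheaf on $\C^n\setminus\{0\}$. We denote
its \'etale space by $\cH$, and shall see that it is Hausdorff. Fix
$\epsilon\in(0,1)$ such that $P(\xi+i\eta)\neq0$ for real $\xi,\eta$ with
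$|\xi|=1$ and $|\eta|\leq\epsilon$. Let
$\Gamma=\{w\in\C^n:|\Im w|<\epsilon|\Re w|\}$.

\begin{defn}[cf.~\cite{ABG}]
For $w\in\Gamma$, the Petrovsky class $\alpha_w\in H_{n-1}(M_w,\C)$ is the
class of the cycle
\[S^{n-1}\ni\xi\longmapsto\big[\xi+i\epsilon\,\Re w/|\Re w|\big].\]
We write $\cR$ for the connected component of $\cH$ containing the
section~$\alpha$.
\end{defn}

We say that a path in $\C^n$ beginning in $\R^n\setminus\{0\}$ {\it lifts\/} if
it is the projection of a path in $\cR$ beginning on~$\alpha$. This is a
topological condition, depending only on~$A$. The rest of $L$ enters through an
abelian covering $\cR_L\to\cR$, given explicitly in Definition~\ref{RL}. The
section $\alpha$ lifts to $\cR_L$, and $\cR_L=\cR$ if $L=P(\partial)$
with~$m<n$.

\begin{defn}
A path $z(t)$ in $\C^n$ beginning in $U$ is admissible if $z(t)-x$ lifts for
every $x\in\R^n\setminus U$. Two admissible paths are equivalent if they end at
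the same point and, for every such $x$, so do the corresponding lifts
to~$\cR_L$. We write $\hat U$ for the set of equivalence classes and
$\hat U\to\C^n$ for the end point map.
\end{defn}

\begin{theo}\label{main}
For every connected open $U\subseteq\R^n$, the following holds.
\begin{itemize}
\item[(a)] $\hat U$ is a Riemann domain over $\C^n$ to which every solution of
$Lu=0$ on $U$ extends holomorphically.
\end{itemize}
Suppose in addition that {\rm(i)} $n\leq3$, or {\rm(ii)} the components of $A$
are non-singular and cross normally, or {\rm(iii)} $L=P(\partial)-\lambda$ for
a constant $\lambda\neq0$. Then
\begin{itemize}
\item[(b)] a path along which all solutions continue is admissible, and two
such paths are equivalent if they lead to the same germ of every solution;
\item[(c)] $U$ has a hull if and only if $\hat U\to\C^n$ is injective, and the
hull is then its image.
\end{itemize}
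\end{theo}

Condition (ii) holds for generic $P$ and for all powers of the Laplacian. When
none of (i)--(iii) holds, we claim only~(a).

For powers of the Laplacian, $\hat U$ has an elementary description. Given a
loop $c$ in $\tilde U$ and $x\in\R^n\setminus U$, let $\nu_c(x)$ be the winding
number of $\langle c(t)-x,c(t)-x\rangle$ about~$0$. The functions $\nu_c$ are
locally constant and form a group $W(U)$. Their reductions modulo $2$ form a
group $W_2(U)$. When $n$ is even and $A$ is a non-singular quadric, the
fundamental solution of $L$ is single-valued apart from a possible
{\it logarithmic term}, made precise in Section~\ref{even}.

\begin{theo}\label{laplace}
Let $n\geq3$ and $P(\partial)=\Delta^k$. Then $\hat U$ is a regular covering of
$\tilde U$, whose group is
\begin{itemize}
\item $W_2(U)$ if $n$ is odd,
\item $W(U)$ if $n$ is even and there is a logarithmic term,
\item trivial if $n$ is even and there is no logarithmic term.
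\end{itemize}
The hull exists if and only if this group is trivial, and it is
then~$\tilde U$.
\end{theo}

The theorem of \cite{EX} is the third case for $L=\Delta$. The first case gives
a necessary and sufficient condition for the harmonic hull to exist in odd
dimensions. The next result shows how exceptional the third case is.

\begin{theo}\label{classify}
Let $n\geq3$ and let $A$ be non-singular. The following are equivalent.
\begin{itemize}
\item Every connected open subset of\/ $\R^n$ has a hull.
\item $\R^n\setminus\{0\}$ has a hull.
\item $A$ is a quadric, $n$ is even, and there is no logarithmic term.
\end{itemize}
\end{theo}

The set $\tilde U$ goes back to Aronszajn; see \cite{ACL,Av}.
Lelong~\cite{Lelong} showed that harmonic functions continue along all paths in
it, single-valuedly for even $n\geq4$; see also \cite{Kolar}.
Siciak~\cite{Siciak} and, in the plane, Jarnicki~\cite{Jarnicki} studied the
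associated Riemann domain. In odd dimensions one has single-valued extension to
a smaller set, the reduced hull~\cite{ACL}. Operators with principal part
$\Delta^k$ were treated by Vekua~\cite{Vekua} in the plane and by
Ebenfelt~\cite{Ebenfelt} in higher dimensions. The idea of a complex Huygens'
principle, which lies behind the two even cases of Theorem~\ref{laplace}, is to
be found in~\cite{Ebenfelt}. For general constant coefficient operators,
Kiselman~\cite{Kiselman} dealt with convex~$U$; see also \cite{BS}. To our
knowledge, the exact domain of continuation has not previously been found for
general $P$ and non-convex~$U$, and Theorem~\ref{classify} and the
odd-dimensional criterion are new.

We begin with dimension~2, where the definitions can be worked out by hand.
Section~\ref{fundamental} builds a fundamental solution from plane waves, in
the tradition of Herglotz, Petrovsky, John~\cite{John}, and Leray~\cite{Leray}.
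Section~\ref{periods} shows that it detects every obstruction to moving the
Petrovsky cycle. There we borrow from Atiyah, Bott, and G\aa rding~\cite{ABG}
the idea of combining all powers of $P$ with algebraic de Rham theory, and from
Griffiths~\cite{Griffiths} that of reducing the order of a pole. The three
theorems are proved in the last three sections.

\section{Admissible paths in dimension 2}
For $n=2$ the set $A$ consists of non-real points $[a_1],\dots,[a_r]$
of~$\CP^1$. Let $\ell_k$ be a non-zero linear form vanishing at~$a_k$. The
winding numbers of the functions $\ell_k(\xi)/\langle w,\xi\rangle$ along a
cycle in $M_w$ define $r$ locally constant functions on~$\cH$. On $\alpha_w$
they all equal $\pm1$, because the numerator winds once and the denominator
stays in the upper half-plane. If every $\langle w,a_k\rangle$ is non-zero,
they identify $H_1(M_w,\C)$ with~$\C^r$. If $\langle w,a_k\rangle=0$, then the
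$k$th function is constant and has winding number zero. Therefore
\[\cR=\{w\in\C^2:\langle w,a_k\rangle\neq0\mbox{ for all }k\}.\]
Each map $x\mapsto\langle x,a_k\rangle$ is a bijection $\R^2\to\C$. So a path
is admissible exactly when each $\langle z(t),a_k\rangle$ stays in the image
of~$U$. For the Laplacian we recover the familiar conditions that $z_1+iz_2$
stay in $U$ and $z_1-iz_2$ in its conjugate.

\section{Continuation of the fundamental solution}\label{fundamental}
\subsection{The plane wave formula}
Let $\cS=\C[\xi,1/P]$ and let $\cS_j$, for $j\in{\mathbf Z}$, be its part that
is homogeneous of degree~$-j$. Write $q^{(k)}=\partial q/\partial\xi_k$ and
\[\omega=\sum_k(-1)^{k-1}\xi_k\,d\xi_1\wedge\dots\wedge\widehat{d\xi_k}
\wedge\dots\wedge d\xi_n.\]
The regular $(n-1)$-forms on the smooth affine variety $M$ are the $q\omega$
with $q\in\cS_n$. The exact ones are spanned by the $q^{(k)}\omega$ with
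$q\in\cS_{n-1}$. The same holds on $M_w$ once $1/\langle w,\xi\rangle$ is
adjoined to~$\cS$. We shall use {\it Grothendieck's theorem\/}~\cite{Groth} in
the following form: on either variety, integration identifies
$H_{n-1}(\,\cdot\,,\C)$ with the dual of the space of regular $(n-1)$-forms
modulo exact ones.

Put $\kappa=-(2\pi i)^{-n}$ and define
\[f_{n+l}(p)=\kappa\,\frac{p^l}{l!}\Big(\log p-\sum_{r=1}^l\frac1r\Big)
\enskip\mbox{for }l\geq0,\qquad f_{j-1}=f_j'\enskip\mbox{for }j\leq n.\]
Then $f_j'=f_{j-1}$ for all~$j$. For $j<n$ the function $f_j$ is a non-zero
multiple of $p^{j-n}$, so each $q\in\cS_j$ defines a holomorphic function on
$\cH$ by
\begin{equation}\label{period}
e_q(w,\gamma)=\int_\gamma q(\xi)f_j(\langle w,\xi\rangle)\,\omega.
\end{equation}
Every regular $(n-1)$-form on $M_w$ occurs as such an integrand. By
Grothendieck's theorem these functions separate the points over~$w$. In
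particular, $\cH$ is Hausdorff. Thus lifts of paths are unique. Moreover, if a
path lifts then so do all nearby paths, and the lift varies continuously.

For every $j$ and $q\in\cS_j$, define a distribution on $\R^n$ by
\begin{equation}\label{real}
e_q(w)=\int_{S^{n-1}}q(\xi)f_j(\langle w,\xi\rangle+i0)\,\omega,
\end{equation}
and extend linearly to all $q\in\cS$. Then
\begin{equation}\label{derivative}
\partial_ke_q=e_{\xi_kq}\qquad\mbox{and}\qquad e_1=\delta.
\end{equation}
The second identity is Fourier inversion in polar coordinates, since
$f_0(p)=(2\pi)^{-n}\int_0^\infty e^{irp}r^{n-1}dr$ for $\Im p>0$.

If $j<n$, then (\ref{real}) agrees on $\R^n\setminus\{0\}$ with the period
(\ref{period}) over~$\alpha_w$. Indeed, let $v$ be a real unit vector and let
$w$ be near a positive multiple of~$v$. The period can be computed on
$S^{n-1}+itv$ for any $t\in(0,\epsilon]$. To pass to the limit $t\to0$ in
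distributions, write $f_j$ as an iterated $w$-derivative of $f_{n+1}$, which is
continuous on the closed upper half-plane.

Taking primitives by means of (\ref{derivative}), we conclude that every $e_q$
is real-analytic on $\R^n\setminus\{0\}$ and continues along every path that
lifts. For $\gamma\in H_{n-1}(M,\C)$ and $q\in\cS_j$, introduce the polynomial
\[g_{q,\gamma}(w)=\int_\gamma q(\xi)\frac{\langle w,\xi\rangle^{j-n}}{(j-n)!}
\,\omega,\]
taken to be zero if $j<n$. Let $\sigma\in H_{n-1}(M,\C)$ be the class
of~$S^{n-1}$.

\begin{lem}\label{identities}
Let $q\in\cS_j$. The following hold on $\R^n\setminus\{0\}$, and hence after
any analytic continuation:
\begin{gather}
e_q(sw)=s^{j-n}\big(e_q(w)+\kappa\,g_{q,\sigma}(w)\log s\big)
\quad\mbox{for $s$ near }1,\label{euler}\\
e_{q^{(k)}}+w_ke_q\mbox{ is a polynomial, which is zero if }j<n-1.\label{mult}
\end{gather}
\end{lem}
\begin{proof}
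For $s>0$, formula (\ref{euler}) is immediate from the definition of~$f_j$. If
$j<n-1$, the expression in (\ref{mult}) is the period of the exact form
$\big(qf_{j+1}(\langle w,\xi\rangle)\big)^{(k)}\omega$. In general, applying
$\partial_l$ to this expression gives the same expression with $\xi_lq$ in
place of~$q$. So (\ref{mult}) follows by induction on~$j$.
\end{proof}

\begin{lem}\label{growth}
Fix a path that lifts. There are a neighbourhood $B$ of its end point, a
compact set $\Sigma\subset\{\xi\in\C^n:P(\xi)\neq0\}$, and a constant $C$ such
that the continuations along the path satisfy
\[\sup_B|e_q|\leq\frac{C^j}{j!}\sup_\Sigma|q|\qquad
\mbox{for all $j\geq n$ and }q\in\cS_j.\]
\end{lem}
\begin{proof}
We may take the path to be polygonal. Prolong it by a segment to any point of a
small ball $B$, and parametrise it as $w(s)$ by arc length. Finitely many
cycles represent all the classes met on the way. Let $\Sigma$ consist of
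$S^{n-1}$ and all unit vectors over these cycles. Let $b_l(s)$ be the supremum
of $|e_q(w(s))|$ over those $q\in\cS_{n-1+l}$ with $|q|\leq1$ on~$\Sigma$. For
a suitable $C$, we have $b_0(s)\leq C$ by (\ref{period}), and
$b_l(0)\leq C^{l+1}/l!$ for $l\geq1$ by~(\ref{real}). Now
\[\frac{d}{ds}e_q(w(s))=e_{\langle w'(s),\xi\rangle q}(w(s))
\quad\mbox{and}\quad|\langle w'(s),\xi\rangle|\leq1\mbox{ on }\Sigma.\]
Thus $b_l(s)\leq b_l(0)+\int_0^sb_{l-1}$, and induction gives
$b_l(s)\leq C(C+s)^l/l!$. It remains to enlarge~$C$.
\end{proof}

\subsection{Lower order terms}
Replace $\partial$ by $\xi+\partial$ in $L$ and write the result as
$P(\xi)+L_1+\dots+L_m$, with $L_k$ homogeneous of degree $m-k$ in~$\xi$. Then
$L_k$ is a differential operator in $z$ of order at most~$k$, and its terms of
order $k$ have coefficients independent of~$z$. Define
\begin{equation}\label{recursion}
q_j=0\enskip(j<m),\qquad q_m=\frac1P,\qquad
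q_j=-\frac1P\sum_{k=1}^mL_kq_{j-k}\enskip(j>m).
\end{equation}
Each $q_j(z,\xi)$ is a finite sum of elements of $\cS_j$ multiplied by entire
functions of~$z$.

\begin{lem}\label{symbols}
For every $\rho>0$, the functions $q_j/(\rho^jj!)$ are bounded, uniformly in
$j$, on each compact subset of\/ $\C^n\times\{P\neq0\}$.
\end{lem}
\begin{proof}
We use Nagumo's norms. Let $\xi$ range over a compact subset of $\{P\neq0\}$,
let $D_r$ be the polydisc of radius $r$, fix $R>0$, and put
\[\|h\|_j=\frac1{j!}\sup_{0<r<R}(R-r)^j\sup_{z\in D_r,\;\xi}|h(z,\xi)|
\qquad(j\geq1).\]
Cauchy's estimate on discs of radius $(R-r)/(j+1)$ gives
$\|\partial_kh\|_{j+1}\leq3\|h\|_j$, and clearly
$\|h\|_{j+1}\leq R\|h\|_j/(j+1)$. So (\ref{recursion}) yields
\[\|q_j\|_j\leq(C_0+C_R/j)\max_{1\leq k\leq m}\|q_{j-k}\|_{j-k}\qquad(j>m).\]
Here $C_0\geq1$ comes from the terms of order $k$ in $L_k$, so it does not
depend on~$R$. Hence $\|q_j\|_j=O((2C_0)^j)$, and
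$q_j=O\big(j!\,(4C_0/R)^j\big)$ on~$D_{R/2}$. Now take $R$ large.
\end{proof}

By Lemmas~\ref{growth} and~\ref{symbols}, the series
$\sum_je_{q_j(z,\cdot)}(w)$ converges faster than any geometric series, locally
uniformly for $z\in\C^n$ and $w$ near any path that lifts. By (\ref{real}), its
terms with $j>n$ converge in the same way for all real~$w$. Set
\[E(z,x)=\sum_je_{q_j(z,\cdot)}(z-x).\]
Applying $L$ in the variable $z$ term by term, we obtain from
(\ref{derivative}) and (\ref{recursion}) that
\[LE(\cdot,x)=\delta_x\quad\mbox{on }\R^n.\]
Since $\Gamma$ deformation retracts onto $\R^n\setminus\{0\}$, the function $E$
is holomorphic and single-valued for $z-x\in\Gamma$. This gives a quick proof
of a standard fact.

\begin{lem}\label{entire}
Every solution of $Lv=0$ on $\R^n$ is entire.
\end{lem}
\begin{proof}
The transpose of $L$ has the same form as~$L$. Let $E'$ be its fundamental
solution, and let $\chi$ be a test function equal to $1$ for $|y|\leq R$. Then
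\[v(x)=\int_{|y|\geq R}E'(y,x)\,L(\chi v)(y)\,dy\qquad\mbox{for }|x|<R.\]
The right hand side is holomorphic for complex $x$ with $|x|<\epsilon R/2$,
because then $y-x\in\Gamma$. Let $R\to\infty$.
\end{proof}

\subsection{Monodromy}
Base the loops in $\cR$ at a point of $\alpha$ over $\R^n\setminus\{0\}$.

\begin{lem}\label{monodromy}
There is a unique homomorphism $\mu:\pi_1(\cR)\to H_{n-1}(M,\C)$ such that, for
every $q$, continuation along $c$ adds $g_{q,\mu(c)}$ to~$e_q$. It is
characterised by
\[\int_{\mu(c)}q\,\omega=\oint_c\sum_ke_{\xi_kq}\,dw_k\qquad
\mbox{for }q\in\cS_n.\]
\end{lem}
\begin{proof}
Let $v_q$ be the increment of $e_q$ along $c$, where $q\in\cS_j$. It is zero if
$j<n$. For $j\geq n$ it is therefore a polynomial by (\ref{derivative}), and it
is homogeneous of degree $j-n$ by~(\ref{euler}). Thus $q\mapsto v_q$ is a
linear functional on~$\cS_n$. By (\ref{mult}) it vanishes on derivatives of
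elements of~$\cS_{n-1}$. By Grothendieck's theorem it is integration over a
unique class~$\mu(c)$. For $j\geq n$ and $|\beta|=j-n$ we now have
\[\partial^\beta v_q=v_{\xi^\beta q}=\partial^\beta g_{q,\mu(c)},\]
so $v_q=g_{q,\mu(c)}$. The increments are single-valued, so $\mu$ is additive.
\end{proof}

It follows that continuation along $c$ adds $G_{\mu(c)}$ to $E$, where
\[G_\gamma(z,x)=\sum_{j\geq n}\int_\gamma q_j(z,\xi)
\frac{\langle z-x,\xi\rangle^{j-n}}{(j-n)!}\,\omega.\]
This is an entire function by Lemma~\ref{symbols}.

\begin{defn}\label{RL}
$\cR_L\to\cR$ is the covering belonging to the kernel of the homomorphism
$c\mapsto G_{\mu(c)}$.
\end{defn}

Since $\mu$ vanishes on loops in $\alpha(\Gamma)$, the section $\alpha$ lifts
to $\cR_L$, and we fix a lift. By construction,
$\sum_je_{q_j(z,\cdot)}(w)$ is a single-valued holomorphic function on
$\C^n\times\cR_L$. If $L=P(\partial)$ and $m<n$, then $q_j=0$ for $j\geq n$ and
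so $\cR_L=\cR$.

\section{Generalities on periods}\label{periods}
We have seen that the functions $e_q$ continue wherever the Petrovsky class can
be carried. In this section we prove the converse, first for all $q$ together
and then for a single one.

\begin{prop}\label{lifting}
Let $w(t)$, $0\leq t\leq1$, be a path in $\C^n$ beginning in
$\R^n\setminus\{0\}$. If every $e_q$ continues along it, then it lifts.
\end{prop}
\begin{proof}
Otherwise, after shortening the path, there is a lift $\gamma_t$ for $t<1$ that
does not extend to $t=1$. Put $a=w(1)$ and let $\hat e_q$ be the germ at $a$
obtained from~$e_q$. Below, $q\in\cS_j$ with $j<n$. By (\ref{euler}),
\begin{equation}\label{homogeneous}
\sum_kw_k\partial_k\hat e_q=(j-n)\hat e_q.
\end{equation}
If $a=0$, all these germs vanish because $j-n<0$. The distribution $e_{1/P}$ is
then the sum of a polynomial and a distribution supported at~$0$. This
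contradicts $P(\partial)e_{1/P}=\delta$. So $a\neq0$.

A regular $(n-1)$-form on $M_a$ can be written uniquely as
$qf_j(\langle a,\xi\rangle)\omega$ with $q\in\cS_j$, for each sufficiently
negative~$j$. Assign to it the number $\hat e_q(a)$. Lowering $j$ by one
replaces $q$ by $\langle a,\xi\rangle q/(j-n)$. By (\ref{derivative}) and
(\ref{homogeneous}) this leaves the number unchanged, so we have a well-defined
linear functional. The exact forms are spanned by the forms
$(q^{(k)}f_{j+1}+a_kqf_j)\omega$ with $j<n-1$, on which the functional vanishes
by~(\ref{mult}). Grothendieck's theorem now provides
$\gamma\in H_{n-1}(M_a,\C)$ with $\hat e_q(a)=e_q(a,\gamma)$ for all~$q$.
Applying this to the $\xi^\beta q$ shows that $\hat e_q$ and
$e_q(\cdot,\gamma)$ have the same Taylor series at~$a$.

Choose $t_0<1$ such that a fixed cycle representing $\gamma$ lies in $M_{w(t)}$
for all $t\geq t_0$. For each $q$, the germs of $e_q$ at $(w(t),\gamma)$ and at
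$(w(t),\gamma_t)$ agree for $t$ near~$1$. By uniqueness of continuation they
agree for all $t\in[t_0,1)$. The periods separate classes, so $\gamma_t=\gamma$
on this interval. The lift therefore extends to $t=1$, a contradiction.
\end{proof}

Call a graded subspace $\cT\subseteq\cS$ {\it saturated\/} if it is stable
under the maps $q\mapsto\xi_kq$ and $q\mapsto q^{(k)}$, and if it contains $q$
whenever it contains all of $\xi_1q,\dots,\xi_nq$.

\begin{lem}\label{generate}
Under hypothesis {\rm(i)} or {\rm(ii)} of Theorem~\ref{main}, the only
saturated subspace containing $1/P$ is~$\cS$.
\end{lem}
\begin{proof}
Let $\cT$ be such a subspace. It suffices to show that the $\C[\xi]$-modules
$\cT$ and $\cS$ have the same localisation at each $\eta\in\C^n\setminus\{0\}$.
For then, by the Nullstellensatz, any given $q$ is multiplied into $\cT$ by all
monomials of some degree, and saturation gives $q\in\cT$. The localisation
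$\cT_\eta$ is stable under differential operators with rational coefficients
regular at~$\eta$. We must show that it contains every $1/P^N$.

In case (ii), which includes $n=2$, let $Q_1,\dots,Q_r$ be the distinct
irreducible factors of $P$ vanishing at~$\eta$. Their differentials at $\eta$
are independent. So there are rational vector fields $D_k$, regular at $\eta$,
with $D_kQ_l=\delta_{kl}$. Applying these repeatedly to
$1/(Q_1\cdots Q_r)\in\cT_\eta$ produces all its powers, as required.

If $n=3$, suppose that $\eta_3\neq0$ and write
$P=\xi_3^m\,p(\xi_1/\xi_3,\xi_2/\xi_3)$. Consider the Bernstein--Sato equation
$D(s)p^{s+1}=b(s)p^s$, where $D(s)$ is a differential operator with polynomial
coefficients and $b$ is the $b$-function of~$p$. For a polynomial in two
variables, all roots of $b$ exceed $-2$ by \cite[Theorem~0.4]{Saito}. Taking
$s=-2,-3,\dots$ therefore gives every $1/p^N$.
\end{proof}

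\begin{coro}\label{domain}
Let ${\mathcal F}$ be the family of all $e_{1/P^N}$ with $N\geq1$ or, under
hypothesis {\rm(i)} or {\rm(ii)}, the single function $e_{1/P}$. A path
beginning in $\R^n\setminus\{0\}$ lifts if and only if each member of
${\mathcal F}$ continues along it. Two such paths with a common end point reach
the same point of $\cR$ if and only if the two germs of each member of
${\mathcal F}$ differ by a polynomial.
\end{coro}
\begin{proof}
Necessity was shown in Section~\ref{fundamental}. Conversely, the homogeneous
$q$ for which $e_q$ continues along a given path span a saturated subspace, by
(\ref{derivative}) and~(\ref{mult}). So do those for which the germs of $e_q$
along two given paths differ by a polynomial. In each case the hypothesis on
${\mathcal F}$ forces this subspace to be $\cS$, either trivially or by
Lemma~\ref{generate}. The first assertion now follows from
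Proposition~\ref{lifting}. For the second, if $j<n$ then the two germs of $e_q$
differ by a polynomial that is homogeneous of negative degree. So they are
equal, and the periods separate classes.
\end{proof}

\section{The hull in general}
We now prove the three parts of Theorem~\ref{main} in turn.

\subsection{Continuation along admissible paths}
For any path $z(t)$, the path $z(t)-x$ lies in $\Gamma$ for all large real $x$,
and then it lifts within~$\alpha$. So admissibility and equivalence need only
be checked for a compact set of~$x$. It follows that admissibility is stable
under small perturbations, and that so is the equivalence class if the end
point is fixed. Appending short segments to a path therefore gives charts that
make $\hat U$ a Riemann domain. It contains $U$ as the set of classes of
constant paths.

Let $z(t)$ and $z'(t)$ be equivalent admissible paths, possibly equal. Let $O$
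be the set of $x\in\R^n\setminus\{z(0),z'(0)\}$ for which $z(t)-x$ and
$z'(t)-x$ both lift and reach the same point of~$\cR_L$. Then $O$ is open, and
it contains $\R^n\setminus U$ and all large~$x$. Its complement is therefore a
compact subset of~$U$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near this
complement. If $Lu=0$ on $U$, then $L(\chi u)$ has compact support in $O$, and
\begin{equation}\label{green}
\chi u=v+\int_OE(\cdot,x)\,L(\chi u)(x)\,dx
\end{equation}
with $Lv=0$ on~$\R^n$. The function $v$ is entire by Lemma~\ref{entire}. The
integral is over a compact subset of $O$, so it continues along both paths, and
with the same result. Near $z(0)$ and $z'(0)$ the left hand side of
(\ref{green}) is~$u$. This proves~(a).

\subsection{Maximality}
Fix $x\in\R^n\setminus U$. Then $E(\cdot,x)$ and all its derivatives with
respect to $x$ are solutions on~$U$. To extract the family ${\mathcal F}$ from
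them, put
\[\Phi(s,w)=\sum_{j\geq m}s^{j-m}e_{q_j(x+sw,\cdot)}(w).\]
By Lemmas~\ref{growth} and~\ref{symbols}, this is holomorphic for all $s\in\C$
and $w$ near any path that lifts. We have $\Phi(0,w)=e_{1/P}(w)$, and in
case~(iii)
\[\Phi(s,w)=\sum_{N\geq1}(\lambda s^m)^{N-1}e_{1/P^N}(w).\]
So in each case the members of ${\mathcal F}$ are non-zero multiples of Taylor
coefficients of $\Phi$ at $s=0$. On the other hand, for $s$ near $1$,
formula (\ref{euler}) gives
\begin{equation}\label{scaling}
E(x+sw,x)=s^{m-n}\Phi(s,w)+\kappa\,G_\sigma(x+sw,x)\log s.
\end{equation}

Suppose that all solutions continue along $z(t)$ but that $w(t)=z(t)-x$ does
not lift. After shortening the path, we may assume that it lifts precisely for
$t<1$. By (\ref{scaling}), $\Phi$ continues along the whole path $(1,w(t))$. It
is therefore holomorphic on $D\times B$, where $D$ is a disc about $1$ and $B$
is a ball about~$w(1)$. Expand it there as $\sum c_l(w)(s-1)^l$. We apply
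Hartogs' argument to the subharmonic functions $l^{-1}\log|c_l|$. They are
locally uniformly bounded above on~$B$. They tend uniformly to $-\infty$ near
$w(t)$ when $t<1$ is close to $1$, since $\Phi$ is entire in $s$ there. A
sequence of subharmonic functions that is locally uniformly bounded above
either has a subsequence converging in $L^1_{\mathrm{loc}}$ or tends to
$-\infty$ locally uniformly \cite[Theorem~4.1.9]{Hormander}. Here the second
alternative must hold, so $\Phi$ is holomorphic on $\C\times B$. Every member
of ${\mathcal F}$ therefore continues along $w(t)$, contrary to
Corollary~\ref{domain}. Hence $z(t)$ is admissible.

Next suppose that two admissible paths lead to the same germ at $z$ of every
solution. Using all $x$-derivatives, we see that they lead to the same germ of
$E$ at $(z,x)$. By (\ref{scaling}), the two continuations of $\Phi$ agree for
$s$ near $1$, and hence for all~$s$. By Corollary~\ref{domain}, the two lifts
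reach the same point of~$\cR$. Joining their initial points within $\alpha$
gives a loop $c$ along which the increment $G_{\mu(c)}$ of $E$ vanishes. So the
lifts reach the same point of $\cR_L$ as well. This proves~(b).

\subsection{Existence of the hull}
Suppose that $\hat U\to\C^n$ is injective. By (a), all solutions extend to its
image. By (b), this image contains every connected open set containing $U$ to
which they all extend. So it is the hull.

Conversely, let $\Omega$ be the hull of~$U$. Consider a point of $\hat U$ over
$z\notin\R^n$. As $n\geq2$, general position allows us to represent it by a
simple polygonal arc $J$ that meets $\R^n$ only at its initial point. Then
$\hat U\to\C^n$ has a continuous section over $U\cup J$. A section of an
\'etale space over a subset of a metric space extends to a neighbourhood. So
all solutions extend to a connected open set containing $U\cup J$, whence
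$J\subset\Omega$. The germs at our point are thus those of the extensions
to~$\Omega$, and by (b) there is no other point over~$z$. Finally, two points
over a real $z$ would give two points over nearby non-real ones. This
proves~(c) and completes the proof of Theorem~\ref{main}.\qed

\section{Operators for which the hull always exists}\label{even}
In this section $n\geq3$ and $A$ is non-singular, hence irreducible. So $P$ is
a power of an irreducible form $Q$ of degree~$d$. We have $d\geq2$, since a
linear form in three or more variables has non-trivial real zeros. Neither
$\cR$ nor $\cS$ changes if $P$ is replaced by $Q$, so Corollary~\ref{domain}
applies with ${\mathcal F}=\{e_{1/Q}\}$.

\begin{prop}\label{quadric}
Let $d=2$ and let $Q^*$ be the quadratic form dual to~$Q$. If $n$ is odd, then
$\cR_L$ is the double covering of $\{Q^*\neq0\}$ defined by $\sqrt{Q^*}$. If
$n$ is even, then
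\begin{equation}\label{logterm}
E(z,x)-\tfrac12\kappa\,G_\sigma(z,x)\log Q^*(z-x)
\end{equation}
is single-valued where $Q^*(z-x)\neq0$. In this case $\cR_L=\{Q^*\neq0\}$ if
$G_\sigma\equiv0$, and otherwise $\cR_L$ is the covering defined
by $\log Q^*$.
\end{prop}
\begin{proof}
Put $e=e_{1/Q}$ and apply (\ref{mult}) to $q=Q^{(l)}/Q$. Since $q^{(k)}$ is
symmetric in $k$ and $l$, we obtain
\[w_kQ^{(l)}(\partial)e=w_lQ^{(k)}(\partial)e.\]
So $de$ is proportional to~$dQ^*$. As $e$ is homogeneous of degree $2-n$, it is
a constant multiple of $(Q^*)^{1-n/2}$. The constant is non-zero because
$Q(\partial)e=\delta$. By Corollary~\ref{domain}, $\cR$ is $\{Q^*\neq0\}$ for
even $n$ and the stated double covering for odd~$n$.

The variety $M$ is the quotient of $\{Q=1\}$ by $\pm1$, so it is homotopy
equivalent to~${\mathbf{RP}}^{n-1}$. For odd $n$ this gives $H_{n-1}(M,\C)=0$,
and hence $\cR_L=\cR$. For even $n$, the winding number of the irreducible
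polynomial $Q^*$ identifies $H_1(\cR,{\mathbf Z})$ with~${\mathbf Z}$. The loop
$e^{i\theta}w$, $0\leq\theta\leq2\pi$, has winding number $2$, and by
(\ref{euler}) its image under $\mu$ is $2\pi i\kappa\sigma$. The remaining
assertions follow.
\end{proof}

In view of (\ref{logterm}), we say that there is a {\it logarithmic term\/} if
$G_\sigma\not\equiv0$. For second order operators, the absence of such a term
is Hadamard's criterion for Huygens' principle. For $L=\Delta^k$ and $n$ even,
the formula for $G_\sigma$ shows that it is absent exactly when~$2k<n$.

\begin{proof}[Proof of Theorem~\ref{classify}]
For $U=\R^n\setminus\{0\}$ we have $\hat U=\cR_L$. If $\cR_L\to\C^n$ is
injective, then so is $\hat U\to\C^n$ for every~$U$. By Theorem~\ref{main},
each of the first two conditions is therefore equivalent to the injectivity of
$\cR_L\to\C^n$. By Proposition~\ref{quadric}, it remains to show that this
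injectivity forces $d=2$.

The hyperplanes tangent to $A$ form the dual hypersurface $\{F=0\}$, where $F$
is irreducible of degree $d(d-1)^{n-2}$. Over $\{F\neq0\}$ the spaces $M_w$
form a locally trivial fibration, so $\cH$ is a covering there. By injectivity,
$\cR$ is then an open subset of $\C^n\setminus\{0\}$ containing $\{F\neq0\}$.
The winding number of $F$ identifies the first homology of $\{F\neq0\}$
with~${\mathbf Z}$. So Lemma~\ref{monodromy} gives
\[e_{1/Q^N}=h_N+p_N\log F,\]
where $h_N$ is holomorphic on $\{F\neq0\}$ and $p_N$ is zero or a homogeneous
polynomial of degree $Nd-n$. By the regularity theorem \cite{Nilsson,Deligne},
periods of regular forms in an algebraic family have moderate growth along the
discriminant. This applies to (\ref{period}), and hence to its iterated
primitives. Thus $h_N$ is meromorphic along $\{F=0\}$.

For a function $h+p\log F$ with $h$ meromorphic and $p$ a polynomial, define
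its {\it order\/} as follows. It is the order of $h$ along $\{F=0\}$ if this is
negative, and otherwise the order of vanishing of $p$ along $\{F=0\}$, which
may be infinite. A function of finite order $r$ thus has leading singularity
$aF^r$ if $r<0$ and $aF^r\log F$ if $r\geq0$, with $a$ not divisible by~$F$.
Differentiating these expressions shows that a homogeneous operator
$R(\partial)$ lowers the order by exactly $\deg R$, provided that $F$ does not
divide $R(\nabla F)$.

Let $r_N$ be the order of $e_{1/Q^N}$. Then $r_1$ is finite. Otherwise
$e_{1/Q}$ would be entire, and Corollary~\ref{domain} would put the origin
in~$\cR$. Since $A$ is non-singular, the $Q^{(k)}$ have no common zero except
the origin. So we can choose $k$ such that $F$ does not divide
$Q^{(k)}(\nabla F)$. By (\ref{mult}),
\[N\,Q^{(k)}(\partial)\,e_{1/Q^{N+1}}=w_k\,e_{1/Q^N}+\mbox{a polynomial},\]
whence $r_{N+1}=r_N+d-1$. For large $N$, therefore, $p_N$ is non-zero and
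divisible by~$F^{r_N}$. Comparing degrees gives
\[\big(r_1+(N-1)(d-1)\big)\,d(d-1)^{n-2}\leq Nd-n.\]
Letting $N\to\infty$ we find that $(d-1)^{n-1}\leq1$, so $d=2$.
\end{proof}

\section{Powers of the Laplacian and odd dimensions}
\begin{proof}[Proof of Theorem~\ref{laplace}]
Here $Q^*(w)=\langle w,w\rangle$. By Proposition~\ref{quadric}, a path
beginning in $U$ is admissible exactly when it lies in~$\tilde U$. Two such
paths with a common end point can be completed by a path in $U$ to a loop~$c$,
and $\nu_c$ does not depend on the completion. By Proposition~\ref{quadric}
again, the two paths are equivalent exactly when $\nu_c$ is everywhere even in
the first case, exactly when $\nu_c=0$ in the second, and always in the third.
This identifies the covering, and Theorem~\ref{main}(c) gives the rest.
\end{proof}

From now on $n\geq3$ is odd and $L=\Delta$. We have shown that $U$ has a
harmonic hull if and only if all the winding numbers $\nu_c(x)$ are even. Here
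is what this means geometrically.

\begin{coro}\label{spheres}
If $U$ contains a round $(n-1)$-sphere enclosing a point of
$\R^n\setminus U$, then $U$ has no harmonic hull. If every continuous map
$S^{n-1}\to U$ has even degree about every point of $\R^n\setminus U$, then
$\tilde U$ is the harmonic hull of~$U$.
\end{coro}
\begin{proof}
Let $v$ be the last standard basis vector. For the first assertion, let the
sphere have centre $0$ and radius $\rho$, and put $c(t)=\rho e^{it}v$ for
$0\leq t\leq\pi$. For real $x$ we have
\[\langle c(t)-x,c(t)-x\rangle=(\rho e^{it}-\zeta)(\rho e^{it}-\bar\zeta),
\quad\mbox{where }\Re\zeta=x_n\mbox{ and }|\zeta|=|x|.\]
So $c$ lies in~$\tilde U$. Once it is closed up by a path in $U$, we obtain
$\nu_c=1$ inside the sphere and $\nu_c=0$ outside.

For the second assertion, let $c(t)=a(t)+ib(t)$ be a loop in $\tilde U$ based
in~$U$. We may assume that it is polygonal, with $b(t)\neq0$ for $0<t<1$. Then
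$b(t)=r(t)R_tv$, where $r=|b|$ and $R_t$ is a path in ${\mathrm{SO}}(n)$. The
real points of $V(c(t))$ lie in $U$, and they form the round sphere
\begin{equation}\label{sphere}
\{a(t)+r(t)R_t\theta:\theta\in S^{n-2}\subset\R^{n-1}\}.
\end{equation}
As $r(0)=r(1)=0$, these spheres define a map from the suspension $S^{n-1}$ of
$S^{n-2}$ into~$U$. Given $x\notin U$, put $y(t)=R_t^{-1}(a(t)-x)$. Deforming
the path $R_t$ to the identity shows that the degree of our map about $x$ is
that of $y(t)+r(t)\theta$ about~$0$. Also,
\[\langle c-x,c-x\rangle=|y|^2-r^2+2iry_n.\]
Perturb $y$ so that the zeros of $y_n$ are simple and lie in $(0,1)$. Counting
crossings of the negative real axis shows that $\nu_c(x)$ has the parity of the
number of these zeros at which $|y|<r$. Counting preimages of a generic ray in
$\R^{n-1}$ shows the same for the degree. Hence $\nu_c(x)$ is even.
\end{proof}

The first computation also shows that $\hat U$ has exactly $2^N$ sheets when
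$U$ is the complement of $N$ points. In dimension three, we can name the best
possible topological condition for a hull.

\begin{coro}
Let $U\subseteq\R^3$ be open and connected. The image of $U$ under every
diffeomorphism of\/ $\R^3$ has a harmonic hull if and only if $\pi_2(U)=0$.
\end{coro}
\begin{proof}
Sufficiency follows from the second part of Corollary~\ref{spheres}. If
$\pi_2(U)\neq0$, the sphere theorem~\cite{Hempel} gives a smoothly embedded
sphere that is not null-homotopic in~$U$. By Alexander's theorem, some
diffeomorphism of $\R^3$ makes it round. The ball that it then bounds cannot
lie in the image of $U$, so the first part of Corollary~\ref{spheres} applies.
\end{proof}

For an individual $U$, however, topology does not decide the matter. A round
shell has no harmonic hull. We finish by showing that a sufficiently thin shell
about
\[Y=\{x\in\R^n:x_1^4+2x_2^2+x_3^2+\dots+x_n^2=1\}\]
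does have one. On a circle in $Y$, the fourth Fourier coefficient of the
defining equation shows that $x_1$ is constant. The sections of $Y$ on which
$x_1$ is constant are points or non-round ellipsoids. So $Y$ contains no round
$(n-2)$-sphere of positive radius. Choose $\rho>0$ such that the
$3\rho$-neighbourhood of $Y$ is tubular. By compactness, for some
$\rho'<\rho/2$ the $\rho'$-neighbourhood $U$ of $Y$ contains no round
$(n-2)$-sphere of radius~$\rho/2$. Since $\tilde U$ is connected,
(\ref{sphere}) shows that every $z=a+ib\in\tilde U$ has $|b|<\rho/2$, and hence
that $a$ is within $\rho$ of~$Y$. If $x$ is at distance at least $2\rho$
from~$Y$, then
\[\Re\langle z-x,z-x\rangle=|a-x|^2-|b|^2>0\quad\mbox{on }\tilde U,\]
so $\nu_c(x)=0$ for every loop~$c$. Both components of $\R^n\setminus U$
contain such points, and $\nu_c$ is locally constant. Therefore $W(U)=0$, and
$\tilde U$ is the harmonic hull of~$U$.

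\end{document}
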